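# Exact and Near Time-Optimal Greybox Models for Quantum Circuit Synthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greybox models, which join trainable networks to layers encoding known quantum dynamics, have been proposed for mapping target gates to time-optimal controls. They fit their training geodesics well but carry no guarantee on other targets. In this work we determine the best possible guarantee and construct models that attain it. For $d=2^n$, the optimal worst-case operator fidelity on $\mathrm{SU}(d)$ of a model choosing among $k$ continuous outputs, or heads, is exactly $\max\{0,\,1-2\lfloor (d-1)/k\rfloor/d\}^2$. We give explicit one- and two-body correction layers that raise any network to this value, at a time cost that vanishes with the network's infidelity. With $d$ heads, every target can be synthesised exactly, with mean time arbitrarily close to the subRiemannian optimum. Near time-optimality on every target takes exactly three heads on SU(2), exactly four on SU(4), and at most $d^2$ in general. For $k<d$ heads with Lipschitz constant $\Lambda$, the optimal mean infidelity has order $\Lambda^{-k(k+2)}$.

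## I. Introduction

### A. Overview

Time-optimal gate synthesis is a shortest-path problem on a Lie group [2]. When only one- and two-body generators are available, the relevant geometry is subRiemannian. Following Swaddle et al. [3], Perrier, Tao and Ferrie [1] trained networks to recover discretised geodesics from their endpoints on SU(2), SU(4) and SU(8). Their greybox models reached segment fidelities above 0.99 on training and validation data. On random targets, however, they reported a mean gate fidelity of 0.6474 for SU(2), and below 0.5 for SU(4) and SU(8).

We replace these sample averages with guarantees that cover every target and every number of qubits.

### B. Problem description

A network with the usual activations depends continuously on its input. Its output lies in a contractible space of controls, whereas the group of targets is not contractible. Some branching is therefore needed. We ask what fidelity a given number of branches can guarantee, how often a regular model must fail, and how many branches are needed for time-optimality.

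### C. New contributions

First, we compute the optimal worst-case fidelity for every number of heads (Theorem 1). For one head it is zero, and this case includes the architectures of [1] with any weights. Our construction attains the optimum on top of an arbitrary network.

Second, we bound the time added by the construction in terms of that network's infidelity, with the best possible exponent (Theorem 2). This yields models that are exact on every target and arbitrarily close to time-optimal (Theorem 3).

Third, we determine the order of the optimal failure probability on random targets at every fidelity threshold (Theorem 4).

All results are analytic. We report no simulations.

### D. Structure

Part II reviews earlier work and fixes the formalism. Part III converts Hamiltonians into admissible controls, and Part IV builds the model. Part V states the results, Part VI discusses them and Part VII concludes. Pseudocode and the remaining proofs are in the appendices.

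## II. Quantum control and geometry

### A. Overview

Since [1], networks have been trained on continuous families of gates [4, 5] and on general targets [6–8]. Gradient descent on individual random targets has also been found to be reliable [9]. The evidence in these works is numerical. Algebraic compilers [10] are exact, but do not aim at minimal control time.

The use of topology to count continuous planning rules is due to Farber [11], and topological obstructions for quantum circuits appear in [12]. Singhof [13] showed that the least number of open sets, each contractible in $\mathrm{SU}(d)$, that cover $\mathrm{SU}(d)$ is $d$. Dominy and Rabitz [14] related the quantum endpoint map to the path fibration. The threshold of $d$ rules for exact synthesis, with no condition on time, can be read off from these works, and we do not claim it as new. We use Singhof's device of omitting an eigenvalue. The link between eigenvalue multiplicity and cup products also underlies Miller's filtration [15].

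The closest result in machine learning is that of Xiang and Li [16]. They showed that any three continuous maps from SO(3) to unit quaternions all have maximal error at some rotation, while a self-selecting ensemble of four can be exact. We adopt their ensemble viewpoint. Rules that are shortest on average, or at every point, were studied in [17] and [18] respectively. To our knowledge, the intermediate fidelities, the failure rates and the time-optimal head counts below are new.

### B. Control formalism

Let $d=2^n$ and $G=\mathrm{SU}(d)$. We write $\|A\|$ for the operator norm and $\|A\|_2=(\operatorname{Tr}A^\dagger A/d)^{1/2}$.

For $n\ge2$, let $\Delta$ be the real span of the Pauli strings of weight one or two, and put $\ell=n-1$. For $n=1$, let $\Delta=\operatorname{span}\{X,Y\}$, as in [1], and put $\ell=2$.

A *control* is a sequence $c=(H_1,\dots,H_N)\in\Delta^N$, with durations absorbed into the Hamiltonians. Its endpoint and its time at unit speed are

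$$E(c)=e^{-iH_N}\cdots e^{-iH_1},\qquad T(c)=\|H_1\|_2+\dots+\|H_N\|_2 .$$

The operator fidelity and the optimal time are

$$F(U,V)=|\operatorname{Tr}U^\dagger V|^2/d^2,\qquad T_*(U)=\inf\{T(c):F(U,E(c))=1\},$$

where $N$ is unrestricted. The bi-invariant distance on $G$ is

$$\rho(U,V)=\min\{\|H\|_2:\ H=H^\dagger,\ \operatorname{Tr}H=0,\ V=e^{-iH}U\}.$$

### C. Models and heads

A *head* is a continuous map $c:G\to\Delta^N$ for some $N$. It is $\Lambda$-*Lipschitz* if $T(c(U)-c(V))\le\Lambda\rho(U,V)$ for all $U,V$.

A *$k$-head model* $M$ evaluates $k$ heads and returns the control of highest fidelity, breaking ties by shortest time. We write $F_M(U)$ and $T_M(U)$ for its fidelity and time. The model is *exact* if $F_M\equiv1$.

We set

$$\varphi_m=\max\{0,\,1-2m/d\}^2 .$$

Unless stated otherwise, $C$ denotes a positive constant that depends only on $n$ and $k$ and may change between occurrences.

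## III. SubRiemannian synthesis from a Hamiltonian

We first realise $e^{-iH}$ by a control that is continuous in $H$ and short when $H$ is small. A parameter $\nu\in[0,1/2]$ trades time against regularity.

### A. Pauli rotations

Short-pulse identities of the following kind appear in [19].

**Lemma 1.** *For each Pauli string $P\ne I$ and $|\theta|\le1/(2d)$, there is a control with fewer than $3^\ell$ segments that realises $e^{-i\theta P}$ in time at most $C(\nu+|\theta|^{1/\ell})$. It is continuous in $\theta$, and Lipschitz if $\nu>0$.*

*Proof.* Assign depth 1 to the strings in $\Delta$. A string of weight $w\ge3$ has the form $P=P_1\otimes P_2\otimes P'$ after reordering qubits, where $P_1,P_2$ are single-qubit Pauli matrices. Choose Pauli matrices with $\sigma\sigma'=iP_2$, and set

$$A=P_1\otimes\sigma\otimes I,\qquad B=I\otimes\sigma'\otimes P'.$$

Then $A\in\Delta$, $B$ has weight $w-1$, and $(A,B,P)$ multiply like $(X,Y,Z)$. Assign $P$ depth $w-1$. For $n=1$, take $(A,B,P)=(X,Y,Z)$ and assign $Z$ depth 2. All depths are at most $\ell$.

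We induct on the depth $p$, proving the time bound $C(\nu+|\theta|^{1/p})$ on the larger interval $|\theta|\le\arcsin 2^{-p}$. Depth 1 needs one segment. For $p\ge2$, define principal angles by

$$\sin2\alpha=\max\{\nu,|\sin\theta|^{1/p}\},\qquad \sin\beta=\frac{\sin\theta}{\sin2\alpha},\qquad \tan2\tau=\tan\beta\cos2\alpha,$$

with $\beta=0$ when $\theta=0$. Then

$$e^{-i\alpha A}e^{-i\beta B}e^{i\alpha A}=\cos\beta-i\sin\beta\,(\cos2\alpha\,B+\sin2\alpha\,P)=\cos\theta\,e^{-2i\tau B}-i\sin\theta\,P .$$

Since $B$ and $P$ anticommute,

$$e^{-i\theta P}=e^{i\tau B}\,e^{-i\alpha A}\,e^{-i\beta B}\,e^{i\alpha A}\,e^{i\tau B}.\tag{1}$$

Here $|\sin\beta|\le|\sin\theta|^{(p-1)/p}\le2^{-(p-1)}$ and $|\tau|\le|\beta|$. The induction hypothesis therefore applies to the three $B$ rotations, and gives the time bound. The segment count obeys $N_p=3N_{p-1}+2$, so $N_p=2\cdot3^{p-1}-1$.

The bound on $\beta$ gives continuity at $\theta=0$. If $\nu>0$, the denominator is at least $\nu$ and all arcsines are evaluated in $[-1/2,1/2]$, so the angles are Lipschitz. ∎

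### B. Generating controls

**Lemma 2.** *On traceless Hermitian $H$ with $\|H\|\le2\pi$, there is a continuous map $\Gamma$ into controls with at most $26\cdot3^\ell d^4$ segments such that*

$$E(\Gamma(H))=e^{-iH},\qquad T(\Gamma(H))\le C(\nu+\|H\|^{1/\ell}).$$

*It is Lipschitz if $\nu>0$.*

*Proof.* Order the non-identity Pauli strings and put $\Phi(\theta)=\prod_Pe^{-i\theta_PP}$. Define the real-linear map $\kappa(A)_P=-\operatorname{Im}\operatorname{Tr}(PA)/d$. It satisfies

$$\kappa(I)=0,\qquad \kappa\Big(-i\sum_Px_PP\Big)=x,\qquad \|\kappa(A)\|_1\le d\,\|A\|_2,$$

the last by the Cauchy–Schwarz inequality.

The derivative $\partial\Phi/\partial\theta_P$ is $-iP$ placed between two partial products, so it differs from $-iP$ by at most $\|\theta\|_1$ in norm. Hence

$$\|\kappa(D\Phi(\theta)x)-x\|_1\le d\,\|\theta\|_1\|x\|_1 .$$

Let $r=26d^2$ and $V=e^{-iH/r}$, so that $\|\kappa(V)\|_1\le d\|H\|/r\le1/(4d)$. The map

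$$\theta\longmapsto\theta-\kappa(\Phi(\theta))+\kappa(V)\tag{2}$$

then sends the ball $\|\theta\|_1\le1/(2d)$ into itself and contracts distances by a factor $1/2$. Its fixed point is Lipschitz in $H$ and satisfies $\|\theta\|_1\le2d\|H\|/r$.

We claim that $\Phi(\theta)=V$ at the fixed point. Since $\|\Phi(\theta)-I\|\le1/(2d)$, we can write $\Phi(\theta)=e^{-iK}$ with $\|K\|\le\pi/(4d)$. As $\operatorname{Tr}K\in2\pi\mathbb Z$, the matrix $K$ is traceless. The equality $\kappa(\Phi(\theta))=\kappa(V)$ says that $\sin K=\sin(H/r)+xI$ for some real $x$. Thus $K=\arcsin(\sin(H/r)+xI)$. The trace of this expression is strictly increasing in $x$ and vanishes at $x=0$. Hence $x=0$ and $K=H/r$.

Finally, realise each factor of $\Phi(\theta)$ by Lemma 1 and repeat the sequence $r$ times. ∎

With $\nu=0$, Lemma 2 shows that $T_*$ is finite and continuous. It also shows that $T_*(U)$ is the subRiemannian distance from $I$ to the nearest scalar multiple of $U$ in $G$. Indeed, piecewise constant controls are dense in $L^1$, and the remaining small endpoint error can be removed in small time.

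## IV. Model design

The model has a blackbox *trunk* $c_0$, which may be any head, followed by $k$ fixed whitebox heads. Each of these tries to synthesise the residual gate

$$R=U\,E(c_0(U))^\dagger .$$

### A. Ordered eigenangles

Every $R\in G$ has eigenvalues $e^{-i\lambda_a}$ for a unique list satisfying

$$\lambda_1\ge\dots\ge\lambda_d\ge\lambda_1-2\pi,\qquad \sum_a\lambda_a=0 .\tag{3}$$

These are the standard alcove coordinates. To obtain them, arrange all real lifts of the eigenangles in a non-increasing sequence with $\lambda_{a+d}=\lambda_a-2\pi$. The sum of $d$ consecutive terms lies in $2\pi\mathbb Z$ and falls by $2\pi$ at each shift, so it is zero exactly once.

Each $\lambda_a$ is Lipschitz on $G$. Along $e^{-itH}R$ with $H$ traceless, the eigenangles can be followed analytically at speed at most $\|H\|$ [20]. Sorting preserves this bound, and the sum in (3) stays zero by continuity.

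The gaps $g_a=\lambda_a-\lambda_{a+1}$, for $1\le a\le d$, are non-negative and sum to $2\pi$.

### B. The spectral layer

Fix $0<\delta\le2\pi/(k+2)$. For $j=1,\dots,k$, call $(j\delta,(j+1)\delta)$ modulo $2\pi$ the $j$th *window*. Let $\psi_j$ be the continuous $2\pi$-periodic function that equals $t$ on $[(j+1)\delta-2\pi,\,j\delta]$ and is affine on the window. It is $(2\pi/\delta)$-Lipschitz, vanishes at $0$, and satisfies $\psi_j(t)\equiv t\pmod{2\pi}$ outside the window.

We measure angles from the first eigenvalue, putting $t_a=\lambda_a-\lambda_1$. With orthonormal eigenvectors $v_a$ of $R$, define

$$A_j(R)=\sum_a\psi_j(t_a)\,|v_a\rangle\langle v_a|,\qquad K_j(R)=A_j-\frac{\operatorname{Tr}A_j}{d}\,I .\tag{4}$$

The range of $\psi_j$ has length less than $2\pi$, so $\|K_j\|\le2\pi$.

The matrix $A_j$ is a scalar function of the unitary $e^{i\lambda_1}R$. For unitaries $V=\sum z_a\Pi_a$ and $V'=\sum z'_b\Pi'_b$ and any function $f$,

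$$\|f(V)-f(V')\|_2^2=\frac1d\sum_{a,b}|f(z_a)-f(z'_b)|^2\operatorname{Tr}\Pi_a\Pi'_b\le\operatorname{Lip}(f)^2\,\|V-V'\|_2^2 .$$

Hence $K_j$ is $(C/\delta)$-Lipschitz on all of $G$, including at degenerate spectra.

### C. The corrected model

The $j$th head of the *corrected model* is

$$c_j(U)=\big(c_0(U)\ \text{followed by}\ \Gamma(K_j(R))\big).\tag{5}$$

Unless stated otherwise, $\nu=0$ and $\delta=2\pi/(k+2)$.

**Lemma 3.** *Let $m_j$ be the number of angles $t_a$ in window $j$, and let $\eta=1-F(U,E(c_0(U)))$. Then:*

1. *$F(U,E(c_j(U)))\ge\varphi_{m_j}$, and $\sum_jm_j\le d-1$;*
2. *$\|K_j(R)\|\le2\pi^2d\sqrt\eta/\delta$;*
3. *if $\pi d\sqrt\eta\le2\delta$, every head has fidelity one at $U$.*

*Proof.* The fidelity of head $j$ is $|\operatorname{Tr}R^\dagger e^{-iK_j}|^2/d^2$. Up to a common phase, $R^\dagger e^{-iK_j}$ has eigenvalues $e^{i(t_a-\psi_j(t_a))}$. At least $d-m_j$ of these equal 1, so the trace has modulus at least $d-2m_j$. The windows are disjoint and omit $t_1=0$. This proves the first claim.

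Next,

$$d^2\eta=d^2-|\operatorname{Tr}R|^2=\sum_{a<b}|e^{-i\lambda_a}-e^{-i\lambda_b}|^2 .$$

Each $t_a$ is therefore within $\pi d\sqrt\eta/2$ of $2\pi\mathbb Z$. The Lipschitz bound on $\psi_j$ gives the second claim. The third follows because all windows lie in $(\delta,2\pi-\delta)$. ∎

## V. Results

### A. Worst-case fidelity

**Theorem 1.** *For all $n,k\ge1$,*

$$\max_{k\text{-head }M}\ \min_{U\in G}F_M(U)=\max\Big\{0,\ 1-\frac2d\Big\lfloor\frac{d-1}{k}\Big\rfloor\Big\}^2 .$$

*The corrected model attains this value for every trunk. In particular, it is exact when $k=d$.*

Attainment follows from Lemma 3, since some window has $m_j\le\lfloor(d-1)/k\rfloor$. Appendix B proves that no model does better.

| Heads | SU(2) | SU(4) | SU(8) |
|---|---|---|---|
| 1 | 0 | 0 | 0 |
| 2 | **1** | 1/4 | 1/16 |
| 3 | 1 | 1/4 | 1/4 |
| 4 to 7 | 1 | **1** | 9/16 |
| 8 | 1 | 1 | **1** |

*Table I. Optimal worst-case fidelity on the groups studied in [1]. Bold entries mark where exact synthesis first becomes possible.*

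### B. Time-optimality

**Theorem 2.** *For every trunk $c_0$ and every target $U$, the corrected model satisfies*

$$T_M(U)\le T(c_0(U))+C\,\big[1-F(U,E(c_0(U)))\big]^{1/(2\ell)},\tag{6}$$

*with $C$ independent of the trunk. No exact correction scheme satisfies such a bound with a larger exponent.*

*Proof.* Lemmas 2 and 3 give (6) for every head.

For optimality, take the zero trunk and $U=e^{-i\theta P}$ with $P=Z^{\otimes n}$. The infidelity is $\sin^2\theta$. For $n\ge2$, a bracket of $p$ generators has weight at most $p+1$, so $P$ is outside the span of brackets of length less than $\ell$. The same holds for $n=1$, since $Z\notin\Delta$. The ball-box theorem [21] then gives $T_*(U)\ge C^{-1}|\theta|^{1/\ell}$ for small $\theta$. ∎

Call a model *$\varepsilon$-optimal* if it is exact and $T_M(U)\le T_*(U)+\varepsilon$ for every $U$.

**Theorem 3.** *Let $\varepsilon>0$.*

*(a) For every Borel probability measure $\mu$ on $G$, there is a feed-forward tanh trunk whose corrected $d$-head model is exact and satisfies $\int T_M\,d\mu\le\int T_*\,d\mu+\varepsilon$.*

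*(b) For every $n$, there is an $\varepsilon$-optimal model with $d^2$ heads.*

*(c) On SU(4), an explicit four-head model is exact with $T_M\equiv T_*$. No model with fewer heads is exact.*

*(d) On SU(2), there is an $\varepsilon$-optimal model with three heads. For sufficiently small $\varepsilon$, there is none with two.*

The proof is in Appendix C.

### C. Random targets

**Theorem 4.** *Let $1\le m\le d/2$ with $q=km\le d-1$, and fix $f\in(\varphi_m,\varphi_{m-1}]$. For Haar-random $U$, as $\Lambda\to\infty$,*

$$\inf_M\ \Pr[F_M(U)<f]=\Theta\big(\Lambda^{-q(q+2)}\big),$$

*where $M$ ranges over models with $k$ heads, each $\Lambda$-Lipschitz. In particular, for $k<d$,*

$$\inf_M\ \mathbb E[1-F_M(U)]=\Theta\big(\Lambda^{-k(k+2)}\big).$$

*The implied constants depend only on $n$, $k$ and $f$.*

The proof is in Appendix B. At the remaining thresholds, where $km\ge d$, Lemma 3 shows that the failure probability can be made zero for large $\Lambda$.

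## VI. Discussion

### A. Greybox improvements

At prediction time, each architecture of [1] is a single continuous map from targets to controls. By Theorem 1, each has a target of fidelity zero, whatever its size or training. Any of them can nevertheless serve as the trunk in (5), and $d$ correction heads then give fidelity one everywhere.

Training then affects only the time. The right-hand side of (6) is a natural loss, because it bounds the corrected time and needs no geodesic labels.

### B. Generalisation

The obstruction in Appendix B uses only that the control space is contractible and that the endpoint map is continuous. It therefore also covers drift Hamiltonians and other pulse shapes.

It also covers $k$ restarts of an optimiser that runs a fixed number of continuous update steps. With random restarts, the failing target depends on the initial points drawn, so there is no conflict with [9].

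Theorem 4 shows that topology forces failure only on a small set. A single head can have mean infidelity of order $\Lambda^{-3}$, so the obstruction alone does not account for the low means in [1]. When $d\ge4$, a second head improves the order to $\Lambda^{-8}$ and a third to $\Lambda^{-15}$.

### C. Segment and scale dependence

The correction uses a number of segments polynomial in $d$, though more than an algebraic compiler does [10]. Our constants grow rapidly with $n$. The trunks in Theorem 3 are shown to exist, with no bound on their size or training cost. The fidelity guarantees do not depend on finding them.

## VII. Conclusion and future directions

We have determined the optimal worst-case fidelity of branching continuous synthesis on $\mathrm{SU}(2^n)$, and the order of its optimal failure probability. One greybox construction attains both and is compatible with near time-optimal control.

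For $n\ge3$, the least number of heads for $\varepsilon$-optimality as $\varepsilon\to0$ lies between $2^n$ and $4^n$, and its value remains open. The single-qubit case shows that time-optimality can require more heads than exactness.

## Appendix A: Algorithmic architecture

The inputs are a target $U$, a trunk $c_0$ and a number of heads $k$.

1. Compute $R=U\,E(c_0(U))^\dagger$ and its eigenangles (3).
2. For each $j$, form $K_j(R)$ by (4).
3. Iterate (2) from $\theta=0$, with $H=K_j(R)$.
4. Expand each Pauli rotation by (1), repeat the sequence $r$ times, and append it to $c_0(U)$.
5. Return the head of highest fidelity, breaking ties by time.

Exactness refers to the fixed point in step 3. Stopping after $s$ iterations changes the final gate by at most $r\,2^{-s}/(2d)=13d\,2^{-s}$ in operator norm.

## Appendix B: Topology and Lie groups

### 1. The obstruction

Embed $S=\mathrm{SU}(q+1)$ in $G$ as a diagonal block. We use two standard facts [22]. The ring $H^*(S;\mathbb Q)$ is an exterior algebra on generators of degrees $3,5,\dots,2q+1$. The restriction $H^*(\mathrm U(d);\mathbb Q)\to H^*(S;\mathbb Q)$ is onto.

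There are thus $q$ classes $y_1,\dots,y_q$ on $\mathrm U(d)$, each of degree at least 3, whose product is non-zero on $S$. Left translations are homotopic to the identity, so the product is non-zero on every coset $gS$.

**Lemma 4.** *Let $1\le m\le d/2$ and $q=km\le d-1$. For every $k$-head model and every $g\in G$, some $U\in gS$ has $F_M(U)\le\varphi_m$.*

*Proof.* Suppose not, and put $V_j(U)=U^\dagger E(c_j(U))$. By compactness, there is $\xi>0$ such that the open sets

$$O_j=\{U\in gS:\ |\operatorname{Tr}V_j(U)|>d-2m+m\xi\}$$

cover $gS$. On $O_j$ the trace is non-zero, so $\omega_j=\operatorname{Tr}V_j/|\operatorname{Tr}V_j|$ is continuous. Set $V'_j=\bar\omega_jV_j$.

Choose distinct points $z_1,\dots,z_m$ on the unit circle with $\operatorname{Re}z_a<-1+\xi$. They cannot all be eigenvalues of $V'_j(U)$ for $U\in O_j$, since that would give

$$|\operatorname{Tr}V_j|=\operatorname{Re}\operatorname{Tr}V'_j\le(d-m)+m(-1+\xi).$$

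Hence the $km=q$ open sets

$$O_{ja}=\{U\in O_j:\ z_a\notin\operatorname{spec}V'_j(U)\}$$

cover $gS$.

On $O_{ja}$, cutting the logarithm at $z_a$ gives $V'_j=e^{iL(U)}$ with $L$ continuous and Hermitian. Consider the homotopy

$$(t,U)\longmapsto\bar\omega_j(U)\,E\big(t\,c_j(U)\big)\,e^{-itL(U)},\qquad 0\le t\le1 .$$

At $t=1$ it is the inclusion $O_{ja}\to\mathrm U(d)$. At $t=0$ it takes values in the circle of scalar matrices. Every class of degree at least 3 on $\mathrm U(d)$ therefore vanishes on $O_{ja}$.

Match the $q$ classes with the $q$ sets. The restriction of each class to $gS$ lifts to the corresponding group $H^*(gS,O_{ja})$. The product of these lifts lies in $H^*(gS,\bigcup O_{ja})=0$. Thus $y_1\cdots y_q$ vanishes on $gS$, a contradiction. ∎

### 2. Proof of Theorem 1

Let $m_*=\lfloor(d-1)/k\rfloor$. If $m_*=0$, the upper bound is trivial. Otherwise apply Lemma 4 with $m=\min\{m_*,d/2\}$, for which $\varphi_m=\varphi_{m_*}$. Attainment was shown in Part V. ∎

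### 3. Proof of Theorem 4

*Lower bound.* Duhamel's formula gives $\|E(c)-E(c')\|_2\le T(c-c')$. Hence $\sqrt{F_M}$ is $(1+\Lambda)$-Lipschitz on $G$.

By Lemma 4, every coset $gS$ therefore contains a ball of radius $(\sqrt f-\sqrt{\varphi_m})/(1+\Lambda)$ on which $F_M<f$. Since $\dim S=q(q+2)$, its normalised volume in the coset is at least a constant multiple of $(1+\Lambda)^{-q(q+2)}$. Averaging over Haar-random $g$ gives the bound.

*Upper bound.* Use the corrected model with zero trunk and $\nu=1/2$. Its heads are $(C/\delta)$-Lipschitz, so for large $\Lambda$ we may take $\delta=C/\Lambda$.

If $F_M(U)<f\le\varphi_{m-1}$, Lemma 3 forces $m_j\ge m$ for every $j$. Counting $t_1=0$, at least $q+1$ eigenvalues then lie in an arc of length $\zeta=(k+1)\delta$. So some $q$ cyclically consecutive gaps have sum at most $\zeta$.

In the $(d-1)$-dimensional simplex of gaps, this event has volume at most $C\zeta^q$. By the Weyl integration formula, the Haar density on the simplex is proportional to $\prod_{a<b}|e^{-i\lambda_a}-e^{-i\lambda_b}|^2$. On the event, $q(q+1)/2$ of these factors are at most $\zeta^2$. The probability is therefore at most

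$$C\zeta^{q}\,\zeta^{q(q+1)}\le C\Lambda^{-q(q+2)} .$$

*Mean infidelity.* Take $m=1$ and $f=(1+\varphi_1)/2$. Then

$$(1-f)\Pr[F_M<f]\ \le\ \mathbb E[1-F_M]\ \le\ \Pr[F_M<1].$$

Apply the lower bound at threshold $f$ and the upper bound at threshold $\varphi_0=1$. ∎

## Appendix C: Comparison with geodesics

We prove the four parts of Theorem 3.

### 1. Mean time

With the constant from (6), put

$$J(c,U)=T(c)+C\,[1-F(U,E(c))]^{1/(2\ell)}-T_*(U).$$

This function is continuous, and $T_M(U)-T_*(U)\le J(c_0(U),U)$.

Each target has an exact control for which $J<\varepsilon/2$, and this inequality persists on a neighbourhood of the target. By compactness, there are a finite Borel partition $(B_s)$ of $G$ and controls $c^{(s)}$ with $J(c^{(s)},\cdot)<\varepsilon/2$ on $B_s$. Pad these controls with zeros to a common length.

Let $\mathcal B$ be a closed ball of controls containing them in its interior, and let $J_0>0$ bound $J$ on $\mathcal B\times G$. Choose compact sets $D_s\subset B_s$ whose union has measure at least $1-\varepsilon/(2J_0)$.

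A partition of unity gives a continuous map from $G$ into the convex hull of the $c^{(s)}$ that equals $c^{(s)}$ on $D_s$. Networks with one hidden tanh layer approximate continuous functions uniformly on compact sets [23]. Some such network $c_0$ therefore takes values in $\mathcal B$ and has $J(c_0(U),U)<\varepsilon/2$ on $\bigcup D_s$. Its mean excess time is at most $\varepsilon$, and Theorem 1 gives exactness. This proves (a). ∎

### 2. Uniform time

Use the corrected model with $k=1$. Every target has a control $c$ and a neighbourhood on which $J(c,\cdot)<\varepsilon$ and the condition in Lemma 3(3) holds strictly.

Any open cover of a compact polyhedron of dimension $D$ has a finite closed refinement made of $D+1$ families, each consisting of pairwise disjoint sets. To obtain it, take a fine triangulation. Then take the closed stars of its barycentres in the second barycentric subdivision, grouped by the dimension of the simplex.

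Apply this to $G$, where $D=d^2-1$. For each family, extend the chosen controls from its sets to a trunk on $G$ by Tietze's theorem, and append one correction head. The resulting head has fidelity one and time at most $T_*+\varepsilon$ on the sets of that family. The $d^2$ families cover $G$, which proves (b). ∎

### 3. Two qubits

For $n=2$, $\Delta$ contains every traceless Hamiltonian. The geodesics are one-parameter subgroups, so

$$T_*(U)=\min\{\|H\|_2:\ \operatorname{Tr}H=0,\ e^{-iH}\propto U\}.$$

Let $H$ be a minimiser with eigenvalues $h_1\ge\dots\ge h_d$, and let $\Pi$ project onto an eigenvector for $h_1$. Then $H'=H-2\pi(\Pi-I/d)$ is also admissible, so

$$0\le\operatorname{Tr}H'^2-\operatorname{Tr}H^2=-4\pi h_1+4\pi^2(1-1/d).$$

Thus $h_1\le\pi(1-1/d)$, and likewise $h_d\ge-\pi(1-1/d)$. The spectrum of $H$ has width at most $2\pi-2\pi/d$.

After a common shift, that spectrum is therefore $\lambda_{j+1},\dots,\lambda_{j+d}$ for some $j$ with $g_j(U)\ge2\pi/d$. Hence $H=L_j(U)$, the traceless part of $i\log U$ with the branch cut in the $j$th gap.

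The map $L_j$ is bounded and continuous where $g_j>0$. The one-segment heads

$$c_j(U)=\min\{1,\ d\,g_j(U)/2\pi\}\,L_j(U),\qquad j=1,\dots,d,$$

extended by zero where $g_j=0$, are thus continuous. One of them equals $H$. Theorem 1 gives necessity, which proves (c). The same argument gives $d$ heads whenever the full Lie algebra is accessible. ∎

### 4. One qubit

Write $U=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix}$. Conjugation by a diagonal unitary fixes $a$ and multiplies $b$ by a phase. It acts on $\Delta$ by a rotation determined by that phase, and it preserves $T_*$.

**Three heads suffice.** For $a_0$ in the closed unit disc, take the target with $a=a_0$ and $b\ge0$, together with a nearly optimal exact control $c$. If $|a_0|<1$, assign to each target with $a$ near $a_0$ the rotation of $c$ by the phase $b/|b|$. If $|a_0|=1$, all targets with $a$ near $a_0$ are near the chosen one, and we assign $c$ itself.

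In both cases the assignment is continuous and meets the two conditions in the proof of (b), for all $a$ in a neighbourhood of $a_0$. Applying the refinement in that proof to the disc, which has dimension 2, gives three heads.

**Two heads do not suffice.** We use two results of Boscain and Rossi [24, Eq. (1) and Theorems 1–2]. Constant-speed minimising curves from $I$ are real analytic, and the minimiser to a point with $b\ne0$ is unique. Their left-invariant convention is equivalent to ours under inversion. We parametrise curves on $[0,1]$ and write $\operatorname{dist}$ for the subRiemannian distance.

*Fact 1. The midpoint of a non-constant minimiser $\gamma$ from $I$ has $b\neq0$.*

Otherwise, conjugating the first half of $\gamma$ by any diagonal unitary gives a minimiser with the same second half. By analyticity it equals $\gamma$. Then $\gamma$ is diagonal throughout, so its horizontal velocity is zero, a contradiction.

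*Fact 2. If $\operatorname{Tr}V<0$, then $\operatorname{dist}(I,-V)<\operatorname{dist}(I,V)$.*

A minimiser $\gamma$ to $V$ passes through a traceless $W=\gamma(t_0)$ with $0<t_0<1$. Since $-W=W^{-1}$, we have $\operatorname{dist}(I,-W)=\operatorname{dist}(I,W)$. Follow a minimiser to $-W$ and continue along $-\gamma$. This curve reaches $-V$ with the length of $\gamma$. If it were minimising, analyticity would make it equal to $-\gamma$, which does not start at $I$.

Now consider the solid cylinder of targets

$$Q=\big\{(x,b):\ |x|\le\tfrac12,\ |b|\le\tfrac12\big\},\qquad a=x+i\sqrt{1-x^2-|b|^2}.$$

For $|b|=1/2$ and $s=\pm1$, take the unique minimiser to $sU$. By symmetry, its midpoint has upper right entry $\chi_s(x)\,b$ for some function $\chi_s$. This function is non-zero by Fact 1, and continuous by uniqueness and the Arzelà–Ascoli theorem.

An exact control $c$ for $U\in Q$ has $E(c)=sU$ for a sign $s$. Let $w$ be the upper right entry of its propagator at time $T(c)/2$, and put $v=w/\chi_s(x)$. Both $s$ and $v$ are continuous on such pairs $(c,U)$.

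We claim that there is $\varepsilon_0>0$ such that $T(c)\le T_*(U)+\varepsilon_0$ implies

$$v\ne0,\qquad sx>0\ \text{ if }|x|=\tfrac12,\qquad \operatorname{Re}(v/b)>0\ \text{ if }|b|=\tfrac12 .\tag{7}$$

If not, some sequence of controls with a common sign and excess time tending to zero violates one fixed condition in (7). By Arzelà–Ascoli, a subsequence of their constant-speed trajectories converges uniformly to a constant-speed minimiser of length $T_*$. The limit violates the same condition. This contradicts Fact 1, Fact 2 or the definition of $\chi_s$, respectively.

Suppose that a two-head model is $\varepsilon_0$-optimal. Let $W_j\subset Q$ be the closed set on which head $j$ has fidelity one and time at most $T_*+\varepsilon_0$. Then $W_1\cup W_2=Q$. Using (7) and Tietze's theorem, we make two extensions.

- Extend the sign $s$ of head 1 from $W_1$ to a map $u_1:Q\to\mathbb R$ that equals $\operatorname{sgn}x$ on the faces $|x|=1/2$.
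- Extend the function $v$ of head 2 from $W_2$ to a map $u_2:Q\to\mathbb C$ with $\operatorname{Re}(u_2/b)\ge0$ on the side $|b|=1/2$. To do so, first extend $v/b$ over the side with values in the closed right half-plane, and then extend to $Q$.

The map $(u_1,u_2):Q\to\mathbb R\times\mathbb C$ has no zero, because $u_1\ne0$ on $W_1$ and $u_2\ne0$ on $W_2$. On $\partial Q$, the straight-line homotopy from this map to $(x,b)$ also avoids zero. The boundary map therefore has degree one, so $(u_1,u_2)$ must vanish somewhere in $Q$. This contradiction proves (d). ∎
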